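\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gd}{\overline{\partial}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{Sharp decay thresholds for global stability under a generalized null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson and Zbarsky proved global stability for wave equations in $\R^{3+1}$ whose null forms have variable coefficients bounded in $C^k$, for data supported in the unit ball. We replace the support assumption by the optimal power weight. For semilinear systems, and for quasilinear systems obeying a divergence condition, smallness of $\langle x\rangle^\kappa\partial\phi(0)$ in $H^N$ gives global existence and scattering when $\kappa\ge1/2$. For general quasilinear systems the same holds when $\kappa>1$. Both ranges are exact: outside them, we construct a fixed equation of the given class whose solutions blow up for arbitrarily small data.
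\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns small solutions of wave equations in $\R^{3+1}$ whose quadratic terms are null forms with variable coefficients. The basic example is
\begin{equation}\label{eq:model}
\Box\phi=-\partial_t^2\phi+\Delta\phi=f(t,x)\,m(d\phi,d\phi),
\end{equation}
with $m$ the Minkowski metric and $f$ bounded together with its derivatives. Anderson and Zbarsky \cite{AZ} call this structure the \emph{generalized null condition}. They proved that the trivial solution is stable under perturbations supported in the unit ball. We determine how much localization is really needed.

\begin{theorem}[Rough version]
Measure the data by $\|\langle x\rangle^\kappa\partial\phi(0)\|_{H^N}$, with $N$ large.
\begin{enumerate}
\item The trivial solution is globally asymptotically stable for all equations \eqref{eq:model} if and only if $\kappa\ge1/2$.
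\item It is globally asymptotically stable for all symmetric quasilinear systems satisfying the generalized null condition if and only if $\kappa>1$.
\end{enumerate}
\end{theorem}

The precise statements are Theorems~\ref{thm:main} and~\ref{thm:blowup} in Section~\ref{sec:thm}, which follows the notation in Section~\ref{sec:notation}. Section~\ref{sec:null} treats the algebra of the nonlinearity, and Section~\ref{sec:linear} the estimates for free waves. Stability is proved in Section~\ref{sec:bootstrap} and blow-up in Section~\ref{sec:blowup}.

\subsection{Background and previous results}

Quadratic wave equations in $\R^{3+1}$ can blow up for small data \cite{John}. Klainerman \cite{Kl86} and Christodoulou \cite{Chr} showed that the null condition, with constant coefficients, prevents this. Their proofs use weighted symmetries of Minkowski space, which a coefficient such as $f$ destroys. Anderson and Zbarsky \cite{AZ} overcame this by testing the solution against auxiliary free waves, following \cite{And}, and by using the $r^p$ estimates of Dafermos--Rodnianski \cite{DR}. Their theorem is stated for quasilinear systems, with the proof written for \eqref{eq:model}. It is the closest earlier result, and we know of no subsequent improvement for this class of equations.

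For constant coefficients, several works weaken the decay of the data. Pusateri--Shatah \cite{PS} use the weights $|x|$ and $|x|^2$, and Hidano--Yokoyama \cite{HY} limit the number of weighted vector fields. Zhang--Zhou \cite{ZZ} need no radial weight, but require more than two angular derivatives. Without angular regularity, Gao--Yin \cite{GY} reach every $\kappa>1$ for the Chaplygin gas, and indicate an extension to systems whose quadratic terms are built from $m(d\cdot,d\cdot)$. Gao--Li--Yin \cite{GLY} reach every $\kappa>0$ when there are no quadratic terms. Our result at $\kappa=1/2$ uses no angular regularity and appears to be new even for constant coefficients. Our counterexamples do use variable coefficients, so we make no claim of optimality in the constant coefficient case.

\subsection{Main difficulties}

The equation can only be commuted with translations. In addition, slowly decaying data may focus at late times, so for $\kappa=1/2$ the gradient decays only like $t^{-1/2}$.

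The two thresholds have the following heuristic explanation. A high frequency wave moving along a null line is amplified by the exponential of the integral of $f\,\gd\phi$ along the line, where $\gd\phi$ is a tangential derivative. The coefficient $f$ can remove all cancellation from this integral, which can then reach size $T^{1/2-\kappa}$ by time $T$. A quasilinear null form $g^{\mu\nu\lambda}\partial_\lambda\phi\,\partial_\mu\partial_\nu\phi$ brings a second effect. Its energy identity contains $\partial_\mu g^{\mu\nu\lambda}$, which need not be a null form. The amplification is then governed by the integral of the full gradient, and this can exceed any multiple of $\log T$ even when $\kappa=1$.

\subsection{Proof overview}

As in the method of spacetime resonances \cite{PS}, we estimate the profile of the solution in a weighted norm. We cut the profile into pieces with data at distance $\rho$ from the origin. By the strong Huygens principle, which is also central to \cite{AZ,GY}, each piece stays within distance about $\rho$ of the light cone. Consider two pieces at time $T$. If $\rho_1\rho_2$ is large, a bilinear restriction estimate for the cone shows that their interaction is small. Otherwise we use the decay of good derivatives and test against a free wave, an idea taken from \cite{And,AZ}. Both arguments see only the absolute value of the null form, so variable coefficients cost nothing.

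These estimates gain a power of $T$ but lose derivatives. At top order we use Alinhac's ghost weight \cite{Al}. When $\kappa=1/2$, the logarithmic failure of the $L^2_tL^\infty_x$ Strichartz estimate produces growth $t^{C\epsilon}$, which the gain absorbs.

The counterexamples are exact solutions. We design a small background wave on which a thin pulse obeys an equation in $1+1$ dimensions and is amplified faster than any power of its frequency. For a related amplification by a background plane wave, see \cite{AZ2}.

\section{Notation and coordinates}\label{sec:notation}

We write $\partial=(\partial_t,\nabla)$, $D=-i\nabla$, $u=t-|x|$ and $\omega=x/|x|$. Greek indices run from $0$ to $3$ and are summed. The good derivatives are $\gd_j=\partial_j+\omega_j\partial_t$. Similarly, for a covector $\xi$ we put $\overline\xi_j=\xi_j+\omega_j\xi_0$. We use the pointwise norms
\[
|h|_j^2=\sum_{|\alpha|\le j}|\nabla^\alpha h|^2,\qquad |\gd h|_j^2=\sum_{|\alpha|\le j}|\gd\nabla^\alpha h|^2 .
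\]

A \emph{free wave} is a possibly vector valued solution of $\Box w=0$ with data in $\dot H^1\times L^2$. We set
\[
\|w\|_{j,\kappa}=\big\|\langle x\rangle^\kappa|\partial w|_j(0)\big\|_{L^2},\qquad \|w\|_j=\|w\|_{j,0}=\|\partial w(t)\|_{H^j}.
\]
The free wave with data $(0,h)$ at time $s$ is $W_sh$. If $\Box\phi=F$, the \emph{profile} $\Phi_t$ is the free wave with the same Cauchy data as $\phi$ at time $t$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
\Phi_t=\Phi_{t'}-\int_{t'}^tW_sF(s)\,ds .
\end{equation}

The letters $\rho$ and $T$ denote numbers in $\{1,2,4,\dots\}$. A free wave is \emph{$\rho$-localized} if its data at $t=0$ are supported in $|x|\le2\rho$. For $t\ge0$ it is then supported in $|u|\le2\rho$. Fix a smooth dyadic partition of unity $1=\sum\chi_\rho$, with $\chi_1$ supported in $|x|\le2$ and the other $\chi_\rho$ in $\rho/2\le|x|\le2\rho$. Let $P_\rho w$ be the free wave whose data are $\chi_\rho$ times those of $w$. Hardy's inequality $\|\langle x\rangle^{\kappa-1}h\|_{L^2}\lesssim\|\langle x\rangle^\kappa\nabla h\|_{L^2}$ gives
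\begin{equation}\label{eq:hardy}
\sum_\rho\rho^{2\kappa}\|P_\rho w\|_j^2\lesssim\|w\|_{j,\kappa}^2\qquad(\kappa\ge0).
\end{equation}

Finally, $\gamma=1/100$, and $\delta>0$ is a much smaller absolute constant. Given $N$, we put
\[
k=\lfloor N/2\rfloor+1,\qquad n=k+2 .
\]
We choose $N_0$ so that $\delta(N-1-n)\ge3$ for all $N\ge N_0$. Implicit constants may depend on $N$, $\kappa$, $\delta$ and the equation, but not on the size of the data.

\section{Main Theorems}\label{sec:thm}

We consider systems for finitely many real unknowns of the form
\begin{equation}\label{eq:main}
\Box\phi=F:=G^{\mu\nu}(t,x,\partial\phi)\,\partial_\mu\partial_\nu\phi+B(t,x,\partial\phi).
\end{equation}
Here $G$ and $B$ are smooth, and the $G^{\mu\nu}=G^{\nu\mu}$ are symmetric matrices. Symmetry is the usual hypothesis ensuring hyperbolicity. It is no restriction for scalar or semilinear equations.

\begin{definition}
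The system \eqref{eq:main} is \emph{admissible with regularity $N$} if the following hold.
\begin{enumerate}
\item Each $\partial_{t,x}^\alpha\partial_p^\beta(G,B)(t,x,p)$ with $|\alpha|\le N$ is bounded on $\{|p|\le1\}$.
\item There are bilinear maps $g^{\mu\nu\lambda}$ and $b^{\mu\nu}$, depending on $(t,x)$ and bounded in $C^N$, with
\[
G^{\mu\nu}(t,x,p)z=g^{\mu\nu\lambda}(z,p_\lambda)+O(|p|^2|z|),\qquad B(t,x,p)=b^{\mu\nu}(p_\mu,p_\nu)+O(|p|^3).
\]
\item For every null covector $\xi$, we have $g^{\mu\nu\lambda}\xi_\mu\xi_\nu\xi_\lambda=0$ and $b^{\mu\nu}\xi_\mu\xi_\nu=0$.
\end{enumerate}
\end{definition}

This is the generalized null condition of \cite{AZ}. The next condition separates the two thresholds.

\begin{definition}
An admissible system is \emph{balanced} if $(\partial_\mu g^{\mu\nu\lambda})\xi_\nu\xi_\lambda=0$ for every null covector $\xi$.
\end{definition}

Every admissible system with constant $g$ is balanced, whatever $b$ and the higher order terms may be. This includes all the semilinear ones.

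\begin{theorem}\label{thm:main}
Let \eqref{eq:main} be admissible with regularity $N\ge N_0$. Assume one of the following:
\begin{enumerate}
\item[(a)] the system is balanced and $\kappa\ge\kappa_0:=1/2$;
\item[(b)] $\kappa>\kappa_0:=1$.
\end{enumerate}
There are $\epsilon_0,C>0$ such that data with $\|\langle x\rangle^\kappa|\partial\phi|_N(0)\|_{L^2}\le\epsilon\le\epsilon_0$ give a unique global solution with $\partial\phi\in C([0,\infty);H^N)$. It satisfies
\[
\|\partial\phi(t)\|_{H^n}\le C\epsilon,\qquad \|\partial\phi(t)\|_{W^{k,\infty}}\le C\epsilon(1+t)^{-\kappa_0},\qquad\|\partial\phi(t)\|_{H^N}\le C\epsilon(1+t)^{C\epsilon},
\]
and there is a free wave $\Phi_\infty$ such that
\[
\|\partial(\phi-\Phi_\infty)(t)\|_{H^n}\le C\epsilon^2(1+t)^{-\kappa_0+1/100}.
\]
In case (a) with $\kappa>1/2$, we also have $\|\partial\phi(t)\|_{H^N}\le C\epsilon$.
\end{theorem}

\begin{theorem}\label{thm:blowup}
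Both ranges of $\kappa$ are optimal.
\begin{enumerate}
\item[(a)] There are a function $f$, bounded with all its derivatives, and a sequence of $C_c^\infty$ data for \eqref{eq:model} whose solutions blow up in finite time, while $\|\langle x\rangle^\kappa|\partial\phi|_N(0)\|_{L^2}\to0$ for all $N$ and all $\kappa<1/2$.
\item[(b)] There are a system \eqref{eq:main}, admissible with every regularity, and a sequence of $C_c^\infty$ data whose solutions blow up in finite time, while $\|\langle x\rangle|\partial\phi|_N(0)\|_{L^2}\to0$ for all $N$.
\end{enumerate}
\end{theorem}

\section{Properties of the generalized null forms}\label{sec:null}

\begin{lemma}\label{lem:null}
Let $b$ and $g$ be a bilinear and a trilinear scalar null form with constant coefficients. For covectors $\xi,\xi',\xi''$ and a function $h$,
\begin{align*}
|b(\xi,\xi')|&\lesssim|\overline\xi||\xi'|+|\xi||\overline{\xi'}|,\\
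|g(\xi,\xi',\xi'')|&\lesssim|\overline\xi||\xi'||\xi''|+|\xi||\overline{\xi'}||\xi''|+|\xi||\xi'||\overline{\xi''}|,\\
|g^{\mu\nu\lambda}\xi_\lambda\partial_\mu\partial_\nu h|&\lesssim|\overline\xi||\partial h|_1+|\xi|\big(|\gd h|_1+|\Box h|\big).
\end{align*}
\end{lemma}

\begin{proof}
Write $\xi=\xi_0\,du+(0,\overline\xi)$ and $\partial^2h=(\partial_t^2h)\,du\otimes du+O(|\gd\partial h|)$. The leading terms vanish because $du$ is null. It remains to bound $\gd\partial_th$, for which we use the identity
\[
\gd_j\partial_th=\sum_i\big(\omega_i\gd_i\partial_jh-\omega_i\gd_j\partial_ih+\omega_j\gd_i\partial_ih\big)-\omega_j\Box h.\qedhere
\]
\end{proof}

The components of $b(t,x)$ and $g(t,x)$ can be expanded in a fixed basis of constant null forms, with coefficients bounded in $C^N$. The lemma therefore applies to them and to their derivatives. We denote the quadratic part of $F$ by $Q[\phi,\phi]$, where
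\[
Q[w_1,w_2]=g^{\mu\nu\lambda}(\partial_\mu\partial_\nu w_2,\partial_\lambda w_1)+b^{\mu\nu}(\partial_\mu w_1,\partial_\nu w_2).
\]
For free waves, the Leibniz rule gives
\begin{equation}\label{eq:Qpt}
|Q[w_1,w_2]|_n\lesssim|\gd w_1|_{n+1}|\partial w_2|_{n+1}+|\partial w_1|_{n+1}|\gd w_2|_{n+1}.
\end{equation}

With $A^{\mu\nu}=m^{\mu\nu}\mathrm{Id}-G^{\mu\nu}$, define the energy currents
\begin{equation}\label{eq:J}
J^\mu[\psi]=-2\partial_t\psi\cdot A^{\mu\nu}\partial_\nu\psi+\delta_0^\mu\,\partial_\lambda\psi\cdot A^{\lambda\nu}\partial_\nu\psi,\qquad J=\sum_{|\alpha|\le N}J[\nabla^\alpha\phi].
\end{equation}

\begin{lemma}\label{lem:structure}
Let $\phi$ solve an admissible system, with $|\partial\phi|_k$ sufficiently small.
\begin{enumerate}
\item For $j\le N-1$, we have $|F|_j\lesssim|\partial\phi|_k|\partial\phi|_{j+1}$. At time $t$, we have
\[
|F-Q[\Phi_t,\Phi_t]|_n\lesssim|\partial\phi|_k^2|\partial\phi|_{n+1}.
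\]
\item We have $J^0\simeq|\partial\phi|_N^2$ and $|\partial_\mu J^\mu|\lesssim|\partial\phi|_k|\partial\phi|_N^2$.
\item If the system is balanced, then
\[
|\partial_\mu J^\mu|+\big|J^\mu\partial_\mu u-|\gd\phi|_N^2\big|\lesssim\mathcal E:=\big(|\gd\phi|_k+|\partial\phi|_k^2\big)|\partial\phi|_N^2+|\partial\phi|_k|\gd\phi|_N|\partial\phi|_N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We repeatedly use that in a product of factors $\nabla^{\beta_i}\partial\phi$ with $\sum|\beta_i|\le N+1$, at most one factor has $|\beta_i|>k$.

At time $t$, the first and second derivatives of $\Phi_t$ agree with those of $\phi$, except that the second time derivative of $\Phi_t$ is $\Delta\phi=\partial_t^2\phi+F$. Hence
\[
F=(\mathrm{Id}+G^{00})^{-1}(G^{\mu\nu}\partial_\mu\partial_\nu\Phi_t+B).
\]
The first part follows by Taylor expansion in $p$ and the Leibniz rule. In particular, $|\partial^2\phi|_j\lesssim|\partial\phi|_{j+1}$ for $j\le N-1$.

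Let $\psi=\nabla^\alpha\phi$. Then $A^{\mu\nu}\partial_\mu\partial_\nu\psi=F_\alpha:=[\nabla^\alpha,G^{\mu\nu}]\partial_\mu\partial_\nu\phi+\nabla^\alpha B$. By symmetry of $G$,
\begin{align*}
\partial_\mu J^\mu[\psi]&=-2\partial_t\psi\cdot F_\alpha+2\partial_t\psi\cdot(\partial_\mu G^{\mu\nu})\partial_\nu\psi-\partial_\mu\psi\cdot(\partial_tG^{\mu\nu})\partial_\nu\psi,\\
J^\mu[\psi]\partial_\mu u&=|\gd\psi|^2+2\partial_t\psi\cdot G^{\mu\nu}\partial_\mu u\,\partial_\nu\psi-\partial_\mu\psi\cdot G^{\mu\nu}\partial_\nu\psi,
\end{align*}
where the derivatives of $G$ are total derivatives. This gives the second part.

In these identities, the higher order parts of $G$ and $B$ contribute $O(|\partial\phi|_k^2|\partial\phi|_N^2)$. All the remaining terms but one have a form covered by Lemma~\ref{lem:null}, possibly after permuting the indices of $g$. They are $O(\mathcal E)$, since the first part controls the terms $\Box\nabla^\beta\phi$ which arise. The exception is
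\[
2\partial_t\psi\cdot(\partial_\mu g^{\mu\nu\lambda})(\partial_\nu\psi,\partial_\lambda\phi).
\]
If the system is balanced, Lemma~\ref{lem:null} applies to this term too.
\end{proof}

\section{Estimates for free waves}\label{sec:linear}

\subsection{Decay of general and good derivatives}

\begin{lemma}\label{lem:linear}
Every free wave satisfies, for $t\ge0$ and $U\ge1$,
\begin{align}
\|\partial w\|_{L^2([0,t];L^\infty)}^2&\lesssim\log(2+t)\|w\|_2^2,\label{eq:str}\\
\|\gd w\|_{L^2(\{t\ge0,\ |u|\le U\})}^2&\lesssim U\|w\|_0^2.\label{eq:flux}
\end{align}
If $w$ is $\rho$-localized, there is a $\rho$-localized free wave $w^\sharp$ with $\|w^\sharp\|_j\lesssim\|w\|_j$ for all $j$, with $|\partial w|\le|\partial w^\sharp|$, and such that
\begin{equation}\label{eq:decay}
|\partial w|\lesssim\frac{\rho}{\rho+t}\|w\|_2,\qquad|\gd w|\lesssim\frac{\rho}{\rho+t}|\partial w^\sharp|.
\end{equation}
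\end{lemma}

\begin{proof}
The first two estimates are well known. The kernel of $\langle D\rangle^{-4}e^{is|D|}$ is bounded by
\[
C\sum_{\lambda\in2^{\mathbb Z}}\lambda^3\langle\lambda\rangle^{-4}(1+\lambda|s|)^{-1}\lesssim\langle s\rangle^{-1},
\]
so a $TT^*$ argument and Young's inequality give \eqref{eq:str}. The energy flux through each cone $u=c$ is at most the total energy. Integrating in $c$ gives \eqref{eq:flux}.

The first bound in \eqref{eq:decay} is Sobolev's inequality when $t\le\rho$. For $t\ge\rho$, apply Kirchhoff's formula to $\partial w$. The sphere of integration meets the support of the data in area $O(\rho^2)$. Cauchy--Schwarz and the $H^1$ trace inequality, which is uniform over spheres of radius at least one, give the factor $\rho/t$.

For the second bound, consider the boost
\begin{equation}\label{eq:boost}
\Gamma_j=x_j\partial_t+t\partial_j=t\gd_j-u\,\omega_j\partial_t .
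\end{equation}
Let $z_{j\mu}$ be the free wave with data $(0,x_j\partial_\mu w(0))$. Comparing Cauchy data, we find $\Gamma_jw=\partial_tz_{j0}+\sum_i\partial_iz_{ji}$. Since $|u|\le2\rho$ on the support of $w$, we may take $w^\sharp=(w,(\rho^{-1}z_{j\mu})_{j,\mu})$.
\end{proof}

The next estimate is what allows us to reach $\kappa=1/2$. For $0\le\sigma\le\delta$, put $\nu=(1+\sigma)/2$ and
\[
M[w](t)=\big\|\langle u\rangle^\nu|\partial w|_k(t)\big\|_{L^\infty}+(1+t)^\nu\big\||\gd w|_k(t)\big\|_{L^\infty}.
\]
This is a seminorm of the Cauchy data of $w$ at time $t$. Let $\ell(t)=\log(2+t)$ if $\sigma=0$, and $\ell(t)=1$ if $\sigma>0$.

\begin{proposition}\label{prop:M}
Every free wave satisfies $\int_0^tM[w](s)^2\,ds\lesssim\ell(t)\|w\|_{n,1/2+\sigma}^2$.
\end{proposition}

\begin{proof}
Let $m_\rho(s)=\rho^\nu\sum_{|\alpha|\le k}\|\partial(\nabla^\alpha P_\rho w)^\sharp(s)\|_{L^\infty}$. The support property and \eqref{eq:decay} give
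\[
M[w](s)\lesssim\Big(\sup_u\sum_{2\rho\ge|u|}\frac{\langle u\rangle^\nu}{\rho^\nu}+\sum_\rho\frac{\rho^{1-\nu}(1+s)^\nu}{\rho+s}\Big)\sup_\rho m_\rho(s)\lesssim\Big(\sum_\rho m_\rho(s)^2\Big)^{1/2}.
\]
Using \eqref{eq:str} for $s\le\rho^2$ and \eqref{eq:decay} for $s\ge\rho^2$, we obtain
\[
\int_0^tm_\rho^2\,ds\lesssim\rho^{1+\sigma}\log\big(2+\min(t,\rho^2)\big)\|P_\rho w\|_n^2\lesssim\ell(t)\rho^{1+2\sigma}\|P_\rho w\|_n^2 .
\]
Now sum with \eqref{eq:hardy}.
\end{proof}

\subsection{Weighted estimates for the Duhamel term}

\begin{lemma}\label{lem:duhamel}
Let $\kappa_0\in\{1/2,1\}$ and $\kappa\ge\kappa_0$. For $s\ge0$,
\begin{equation}\label{eq:D1}
\|W_sh\|_{0,\kappa}\le\|(1+s+|x|)^\kappa h\|_{L^2}.
\end{equation}
If $\rho\le T$ and $F$ is supported in $\Omega=\{0\le t\le2T,\ |u|\le2\rho\}$, then
\begin{equation}\label{eq:D2}
\Big\|\int W_sF(s)\,ds\Big\|_{0,\kappa}\lesssim T^{\kappa-\kappa_0}\,T^{1/2}(T\rho)^{\kappa_0/2}\|F\|_{L^2_{t,x}}.
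\end{equation}
\end{lemma}

\begin{proof}
For a free wave, $\int(1+t+|x|)^{2\kappa}|\partial w|^2dx$ is nondecreasing in $t$. This proves \eqref{eq:D1}.

Let $Z=\int W_sF(s)\,ds$, with $F$ real. Its data are supported in $|x|\le6T$, and $\|Z\|_0\lesssim T^{1/2}\|F\|_{L^2}$. By Cauchy--Schwarz it therefore suffices to treat $\kappa=\kappa_0=1$. The components of $\partial Z(0)$ are the real part of $z=\int e^{is|D|}F(s)\,ds$ and Riesz transforms of its imaginary part. Riesz transforms are bounded on $L^2(\langle x\rangle^2dx)$, so we need only estimate $x_jz$.

Given a Schwartz function $h$, let $w=|D|^{-1}e^{-it|D|}h$. Taking Fourier transforms shows that $e^{-it|D|}(x_jh)=i\Gamma_jw$. By \eqref{eq:boost} and \eqref{eq:flux},
\[
|\langle x_jz,h\rangle|\le\|F\|_{L^2}\|\Gamma_jw\|_{L^2(\Omega)}\lesssim\big(T\rho^{1/2}+\rho T^{1/2}\big)\|F\|_{L^2}\|h\|_{L^2}.
\]
Since $\rho\le T$, this is the required bound.
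\end{proof}

\subsection{Bilinear estimates}

We use the mixed norm form of the bilinear cone restriction theorem of Wolff \cite{Wolff} and Tao \cite{Tao}. See Lee--Vargas \cite{LV} and, for the following form, Candy \cite[Theorem 1.10]{Candy} with zero masses.

Let $1<q<2$, $0<\mu\le\lambda$ and $0<\theta\le1$. Suppose that $\widehat h_1$ and $\widehat h_2$ are supported in $\R^3$ where $|\xi|\sim\mu$ and $|\xi|\sim\lambda$ respectively, with directions in two caps of size $\theta$ at distance comparable to $\theta$. Then
\begin{equation}\label{eq:restriction}
\big\|e^{it|D|}h_1\;e^{it|D|}h_2\big\|_{L^q_tL^2_x}\lesssim\theta^{1-2/q}\mu^{2-2/q}\lambda^{1/q-1/2}\|h_1\|_{L^2}\|h_2\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:bilinear}
For $1<q<2$, free waves satisfy $\big\||Q[w_1,w_2]|_n\big\|_{L^q_tL^2_x}\lesssim\|w_1\|_{n+2}\|w_2\|_{n+2}$.
\end{lemma}

\begin{proof}
Expanding in constant null forms and using the Leibniz rule, we reduce to constant coefficients and $n=0$. Write
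\[
\partial w_i=\sum_\pm(1,\pm D/|D|)e^{\pm it|D|}h_{i,\pm}.
\]
For each choice of signs, the symbol of the null form is a polynomial in the two directions $\omega_i=\pm\xi_i/|\xi_i|$ which vanishes when $\omega_1=\omega_2\in S^2$. In the quasilinear term there is also a factor $|\xi_2|$, which we absorb into $h_{2,\pm}$.

Take a Whitney decomposition of $S^2\times S^2$ off the diagonal into pairs of caps of dyadic size $\theta$, at distance comparable to $\theta$. Each cap has boundedly many partners. On one pair, expand the polynomial about $(\omega_0,\omega_0)$, with $\omega_0$ in the first cap. There is no constant term. The symbol is thus a finite sum of products $a_1(\omega_1)a_2(\omega_2)$ with $\sup|a_1|\sup|a_2|\lesssim\theta$.

Apply \eqref{eq:restriction} to the dyadic frequency pieces, after conjugating any factor with a minus sign. Sum over the pairs of size $\theta$ by Cauchy--Schwarz. The resulting constant is $\theta^{2-2/q}\mu^{2-2/q}\lambda^{1/q-1/2}$, whose sum over $\theta\le1$ and $\mu\le\lambda$ is $O(\lambda^{3/2-1/q})$. Since $0<3/2-1/q<1$, the sum over $\lambda$ costs at most one further derivative.
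\end{proof}

\begin{proposition}\label{prop:bilinear}
Let $I\subset[T-1,2T-1]$ be an interval, and let $h\ge0$ satisfy $\|h\|_{L^\infty(I;L^2)}\lesssim T^\delta$. Define
\[
\mathcal B(w_1,w_2)=|Q[w_1,w_2]|_n+|Q[w_2,w_1]|_n+|\partial w_1|_k|\partial w_2|_k\,h .
\]
Let $w_i$ be $\rho_i$-localized, with $\rho_1\le\rho_2$ and $\|w_i\|_{n+3}\le1$. Then
\begin{align}
\|\mathcal B\|_{L^1(I;L^2)}&\lesssim T^{2\delta},\label{eq:B1}\\
\|\mathcal B\|_{L^2(I;L^2)}&\lesssim T^{2\delta}\min\big(\rho_1\rho_2T^{-3/2},\ \rho_1^{3/2}T^{-1}\big)\qquad\text{if }\rho_1\le T.\label{eq:B2}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{eq:B1}, use Lemma~\ref{lem:bilinear} with $1/q=1-\delta$ on the first two terms. On the third, use \eqref{eq:str} twice.

For \eqref{eq:B2}, start from \eqref{eq:Qpt}. By \eqref{eq:decay}, on $I$ we have
\[
|\partial w_1|_{n+1}\lesssim\rho_1/T,\qquad|\gd w_1|_{n+1}\lesssim(\rho_1/T)^2 .
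\]
The term containing $\gd w_1$ thus contributes $\rho_1^2T^{-3/2}$, which is at most either entry of the minimum. For the other two terms, Lemma~\ref{lem:linear} gives
\begin{align*}
\big\||\gd w_2|_{n+1}\big\|_{L^2(\{t\in I,\ |u|\le2\rho_1\})}&\lesssim\min(\rho_2T^{-1/2},\rho_1^{1/2}),\\
\big\||\partial w_2|_k\big\|_{L^2(I;L^\infty)}&\lesssim\min(\rho_2T^{-1/2},T^\delta).
\end{align*}
Multiplying by $\rho_1/T$, and by $T^\delta$ in the second case, finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:bootstrap}

\subsection{Bootstrap assumptions}

Decreasing $\kappa$ if necessary, we assume that $\sigma:=\kappa-\kappa_0\le\delta$. Subtracting a constant, we assume that $\phi(0)\in\dot H^1$.

We use the standard local theory for symmetric hyperbolic systems \cite{Kato}. A unique solution exists and continues as long as $\partial\phi$ stays small in $L^\infty$ and bounded in $H^N$. Energy estimates with the weights $\min(\langle x\rangle,R)^\kappa$, $R\to\infty$, show that $\langle x\rangle^\kappa|\partial\phi|_N$ is bounded in $L^2$ on compact time intervals. The quantities below are therefore continuous in time. Energy identities at top order are justified by the usual mollification.

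Set $\mathcal F(s)=\|(1+s+|x|)^\kappa|F|_n(s)\|_{L^2}$ and $\eta=C_0\epsilon$, with $C_0$ large. Suppose that for $t\in[0,t_*]$,
\begin{align}
\|\partial\phi(t)\|_{H^N}&\le\eta(1+t),\label{ba:energy}\\
\|\Phi_t\|_{n,\kappa}&\le\eta,\label{ba:profile}\\
\int_0^t\mathcal F(s)\,ds&\le\eta(1+t)^\gamma.\label{ba:source}
\end{align}
We will improve each bound by a factor of two. The implicit constants do not depend on $C_0$ once $\eta$ is small. By \eqref{eq:decay}, \eqref{eq:hardy} and \eqref{ba:profile},
\begin{equation}\label{eq:pointwise}
|\partial\phi|_k\lesssim\eta\sum_\rho\frac{\rho^{1-\kappa}}{\rho+t}\lesssim\eta(1+t)^{-\kappa_0}.
\end{equation}
In case (b), this is where we use the strict inequality $\kappa>1$. In particular, Lemma~\ref{lem:structure} applies.

\subsection{Recovery of the weighted bootstrap assumptions}

\begin{proposition}\label{prop:gain}
Let $T\le1+t_*$ and $I=[T-1,2T-1]\cap[0,t_*]$. Then
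\begin{equation}\label{eq:gain}
\int_I\mathcal F(s)\,ds\lesssim\eta^2T^\gamma,\qquad\sup_{t\in I}\|\Phi_t-\Phi_{T-1}\|_{n,\kappa}\lesssim\eta^2T^{-3\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the dyadic pieces.} Define
\[
a_\rho=\|P_\rho\Phi_{T-1}\|_{n+3}+\int_I\|P_\rho W_sF(s)\|_{n+3}\,ds .
\]
By \eqref{eq:hardy} and \eqref{eq:D1},
\[
\|P_\rho W_sF(s)\|_n\lesssim\min\big(\|F(s)\|_{H^n},\rho^{-\kappa}\mathcal F(s)\big)\lesssim(T+\rho)^{-\kappa_0}\mathcal F(s).
\]
So, with $n$ in place of $n+3$, the two terms of $a_\rho$ are $O(\eta\rho^{-\kappa_0})$ and $O(\eta T^\gamma(T+\rho)^{-\kappa_0})$. With $N-1$ in place of $n+3$, both are $O(\eta T^2)$, by \eqref{ba:energy} and Lemma~\ref{lem:structure}. Our choice of $N_0$ gives $\|w\|_{n+3}\lesssim\|w\|_n^{1-\delta}\|w\|_{N-1}^\delta$. Hence
\begin{equation}\label{eq:arho}
a_\rho\lesssim\eta(T+\rho)^{3\delta}\big(\rho^{-\kappa_0}+T^\gamma(T+\rho)^{-\kappa_0}\big)\lesssim\eta(T+\rho)^{3\delta}T^\gamma\rho^{-\kappa_0}.
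\end{equation}

The same interpolation shows that $h=|\partial\phi|_{n+1}$ is allowed in Proposition~\ref{prop:bilinear}. By Lemma~\ref{lem:structure},
\[
|F|_n\lesssim\sum_{\rho_1\le\rho_2}H_{\rho_1\rho_2},\qquad H_{\rho_1\rho_2}(t):=\mathcal B(P_{\rho_1}\Phi_t,P_{\rho_2}\Phi_t)(t).
\]
The function $H=H_{\rho_1\rho_2}$ is supported in $|u|\le2\rho_1$, where $1+t+|x|\lesssim T+\rho_1$. At each point, $\mathcal B$ is a seminorm in each argument. Insert \eqref{eq:duhamel} with $t'=T-1$, move the integrals outside $\mathcal B$, and extend them to all of $I$. Minkowski's inequality then shows that $H$ satisfies \eqref{eq:B1} and \eqref{eq:B2} with the extra factor $a_{\rho_1}a_{\rho_2}$.

For the second bound in \eqref{eq:gain}, we use
\[
\|H\|_Y=\sup\Big\{\Big\|\int_IW_sF'(s)\,ds\Big\|_{0,\kappa}:\ |F'|\le H\Big\}.
\]
This quantity is monotone and countably subadditive in $H\ge0$, and
\[
\sup_{t\in I}\|\Phi_t-\Phi_{T-1}\|_{n,\kappa}\lesssim\big\||F|_n\big\|_Y .
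\]
We now divide the pairs according to the size of $\Pi=\rho_1\rho_2$.

\emph{Step 2: pairs with $\Pi>T^2$.} Here $T+\rho_1\le2\Pi^{1/2}$. By \eqref{eq:D1}, \eqref{eq:B1} and \eqref{eq:arho}, the contribution of $H$ to either left side of \eqref{eq:gain} is at most a constant times
\[
\Pi^{\kappa/2}\|H\|_{L^1L^2}\lesssim\eta^2\Pi^{-\kappa_0/2+\gamma+8\delta}\le\eta^2\Pi^{-1/5}.
\]
The sum over these pairs is $O(\eta^2T^{-1/4})$.

\emph{Step 3: pairs with $\Pi\le T^2$.} There are $O(\log^2(2T))$ such pairs, and all have $\rho_1\le T$. Write $\lessapprox$ for an inequality up to a constant and a factor $T^{C\delta}$, with $C$ absolute. From \eqref{eq:arho},
\[
a_{\rho_1}a_{\rho_2}\lessapprox\eta^2\big(\Pi^{-\kappa_0}+T^{2\gamma-\kappa_0}\rho_1^{-\kappa_0}\big).
\]
From \eqref{eq:B1}, \eqref{eq:B2} and Cauchy--Schwarz in time,
\[
\|H\|_{L^1L^2}\lessapprox a_{\rho_1}a_{\rho_2}\min\big(1,\ \Pi/T,\ \rho_1^{3/2}T^{-1/2}\big).
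\]
This minimum is at most $(\Pi/T)^{\kappa_0}$, and also at most $\rho_1^{1/2}T^{-1/6}$. Therefore
\[
T^\kappa\|H\|_{L^1L^2}\lessapprox\eta^2(1+T^{2\gamma-1/6})\lesssim\eta^2.
\]
For small $\delta$, this proves the first bound in \eqref{eq:gain}.

For the second, use $a_{\rho_1}a_{\rho_2}\lessapprox\eta^2T^{2\gamma}\Pi^{-\kappa_0}$ and $\rho_1\le\Pi^{1/2}$. Combining \eqref{eq:D1} with \eqref{eq:B1}, and \eqref{eq:D2} with \eqref{eq:B2}, gives
\[
\|H\|_Y\lessapprox\eta^2T^{2\gamma}\min\big((T/\Pi)^{\kappa_0},\ T^{\kappa_0/2-1}\Pi^{1-3\kappa_0/4}\big).
\]
If $\Pi\ge T^{10/9}$, the first entry is at most $T^{-\kappa_0/9}\le T^{-1/18}$. If $\Pi\le T^{10/9}$, the second is at most $T^{1/9-\kappa_0/3}\le T^{-1/18}$. Since $2\gamma-1/18<-3\gamma$, the claim follows for small $\delta$.
\end{proof}

Summing over $T$, we get $\|\Phi_t\|_{n,\kappa}\le\epsilon+C\eta^2$ and $\int_0^t\mathcal F\le C\eta^2(1+t)^\gamma$. This improves \eqref{ba:profile} and \eqref{ba:source}.

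\subsection{Recovery of the energy bootstrap assumption}

In case (b), Lemma~\ref{lem:structure}, \eqref{eq:pointwise} and Gronwall's inequality give at once
\begin{equation}\label{eq:top}
\|\partial\phi(t)\|_{H^N}\le C\epsilon(2+t)^{C\eta}.
\end{equation}

In case (a), we first transfer Proposition~\ref{prop:M} to the solution:
\begin{equation}\label{eq:Mphi}
\int_0^tM[\phi](s)^2\,ds\lesssim\eta^2\ell(t).
\end{equation}
We use a subdivision in the spirit of Christ--Kiselev \cite{CK}. By \eqref{eq:gain}, the interval $I$ splits into $O(T^{4\gamma})$ intervals $[t_j,t_{j+1}]$, on each of which $\int\mathcal F\lesssim\eta^2T^{-3\gamma}$. For $t$ in one of them,
\[
M[\Phi_t-\Phi_{T-1}](t)\le M[\Phi_{t_j}-\Phi_{T-1}](t)+\int_{t_j}^{t_{j+1}}M[W_sF(s)](t)\,ds .
\]
By Proposition~\ref{prop:M}, \eqref{eq:D1} and \eqref{eq:gain}, the right side has $L^2(I)$ norm $O(\eta^2T^{-3\gamma}\log^{1/2}(2T))$. Summing squares over $j$ gives
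\[
\big\|M[\Phi_t-\Phi_{T-1}](t)\big\|_{L^2(I)}\lesssim\eta^2T^{-\gamma/2},
\]
which is summable in $T$. Moreover, for every $T\le1+t_*$,
\[
M[\Phi_{T-1}]\le M[\Phi_0]+\sum_{2T'-1\le t_*}M[\Phi_{2T'-1}-\Phi_{T'-1}].
\]
The right side does not depend on $T$. Its $L^2([0,t])$ norm is $O(\eta\ell(t)^{1/2})$ by Proposition~\ref{prop:M} and \eqref{eq:gain}. Since $M[\phi](t)=M[\Phi_t](t)$, we have proved \eqref{eq:Mphi}.

Now fix $t_0\le t_*$ and write $M=M[\phi]$. Define a ghost weight by
\[
q(0)=0,\qquad q'(u)=\eta\langle u\rangle^{-1-\sigma}\mathbf 1_{|u|\le1+t_0},
\]
so that $|q|\lesssim\eta\ell(t_0)$. By Lemma~\ref{lem:structure}, the energy $E=\int e^{-q(u)}J^0dx$ satisfies
\[
E'\le\int e^{-q}\big(C\mathcal E-q'|\gd\phi|_N^2\big)\,dx .
\]
Let $t\le t_0$. Where $|u|\le1+t_0$, we have
\[
C|\partial\phi|_k|\gd\phi|_N|\partial\phi|_N\le q'|\gd\phi|_N^2+C'\eta^{-1}M^2|\partial\phi|_N^2 .
\]
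Elsewhere, $|\partial\phi|_k\le M(1+t)^{-\nu}$. At all points, $|\gd\phi|_k\le M(1+t)^{-\nu}$ and $|\partial\phi|_k^2\le M^2$. Since $M(1+t)^{-\nu}\le\eta^{-1}M^2+\eta(1+t)^{-1-\sigma}$, we conclude that
\[
E'\lesssim\big(\eta^{-1}M^2+\eta(1+t)^{-1-\sigma}\big)E .
\]
Gronwall's inequality and \eqref{eq:Mphi} yield $\|\partial\phi(t_0)\|_{H^N}\le C\epsilon\,e^{C\eta\ell(t_0)}$. This gives \eqref{eq:top}, and a uniform bound when $\sigma>0$.

In both cases \eqref{eq:top} improves \eqref{ba:energy}, if we take $C_0$ large and then $\epsilon_0$ small. The solution is therefore global, and the stated bounds follow from \eqref{ba:profile}, \eqref{eq:pointwise} and \eqref{eq:top}. Finally, \eqref{eq:gain} gives $\int_t^\infty\|F\|_{H^n}ds\lesssim\eta^2(1+t)^{\gamma-\kappa_0}$. By \eqref{eq:duhamel}, this proves the scattering statement. \qed

\section{Proof of Theorem~\ref{thm:blowup}}\label{sec:blowup}

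In this section we change notation and use the planar null coordinates
\[
u=t-x_1,\qquad v=t+x_1,\qquad y=(x_2,x_3).
\]
Thus $\Box=-4\partial_u\partial_v+\Delta_y$ and $m(d\phi,d\phi)=-4\phi_u\phi_v+|\nabla_y\phi|^2$. Two points are null separated when $(u-u')(v-v')=|y-y'|^2$.

Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Fix also a smooth convex function $\beta$ which vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and has $\beta(1)=1$.

\subsection{The semilinear example}

We take
\[
f=\chi(u)\chi(|y|)\,b(v),\qquad b(v)=\sum_{j\ge1}\chi(v-200j).
\]

\subsubsection{The background}

Let $w$ be the free wave which has, at $t=10$, the Cauchy data of $v\chi(v/2)\chi(|y|/20)$. These data are supported where $16\le u\le24$, $|v|\le4$ and $|y|\le40$. Consider the tube $\mathcal T=\{|u|\le2,\ |y|\le2\}$. Finite speed of propagation gives $w=v$ on $\mathcal T\cap\{|v|\le2\}$. A point of $\mathcal T$ which is null separated from a point of the support of the data has $|v-v'|\le42^2/14=126$. By the strong Huygens principle, $w=0$ on $\mathcal T\cap\{|v|>130\}$.

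For a large integer $K$, let
\[
w_K(u,v,y)=\sum_{j=1}^Kw(u,v-200j,y).
\]
It follows that
\begin{equation}\label{eq:plane}
dw_K=dv\quad\text{on }\operatorname{supp}f\cap\{v\le200K+100\}.
\end{equation}

The spatial Fourier transform of $\partial w$ is $\sum_\pm e^{\pm it|\xi|}A_\pm(\xi)$, with $A_\pm$ bounded and rapidly decreasing. For $w_K$, the amplitude $A_\pm$ is multiplied by $\sum_{j=1}^Ke^{-100ij(\xi_1\pm|\xi|)}$. With $r=|\xi|$ and $\vartheta$ the angle about the $\xi_1$ axis, we have $d\xi=r\,dr\,d\xi_1\,d\vartheta$. Parseval's identity gives
\[
\int_{-r}^r\Big|\sum_{j=1}^Ke^{-100ij(\xi_1\pm r)}\Big|^2d\xi_1\lesssim(1+r)K .
\]
Hence $\|w_K\|_N\lesssim K^{1/2}$. The data of $w_K$ at $t=0$ are supported in $|x|\lesssim K$. With $c=(\log K)^2/K$, we obtain
\[
\|cw_K\|_{N,\kappa}\lesssim K^{\kappa-1/2}(\log K)^2\longrightarrow0\qquad(0\le\kappa<1/2).
\]

\subsubsection{The pulse}

Let $\eta=2e^{-cK}=2K^{-\log K}$. Define $\psi(u,v)$ by the ordinary differential equation
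\[
\psi_v=c\,(e^{b(v)\psi}-1),\qquad\psi=\eta\beta(K^2u)\quad\text{for }v\le100 .
\]
Then $\psi=0$ for $u\le0$. Differentiating in $u$ gives
\begin{equation}\label{eq:1d}
\psi_{uv}=b\,\psi_u(\psi_v+c).
\end{equation}
Since $0\le b\le1$ and $\psi\ge0$, we have $\psi_v\ge\frac c2b^2(\psi+\psi^2)$. For large $K$,
\[
\frac c2\int_0^{200K+100}b^2\,dv\ge cK>\log(1+1/\eta)=\int_\eta^\infty\frac{d\psi}{\psi+\psi^2}.
\]
Thus, on the line $u=u_*:=K^{-2}$, the function $\psi$ tends to infinity at some $v_*\le200K+100$. By comparison, it is smooth for $u\le u_*$ and $v<v_*$.

Let $\mathcal K$ be the part in $t\ge0$ of the open backward light cone of $(u,v,y)=(u_*,v_*,0)$. On $\mathcal K\cap\{u\ge0\}$ we have $|y|^2\le u_*(v_*+1)<1$, so $f=b(v)$ there. By \eqref{eq:plane} and \eqref{eq:1d}, the function $cw_K+\psi$ solves \eqref{eq:model} throughout $\mathcal K$. It is unbounded there.

Now prescribe at $t=0$ the Cauchy data of
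\[
cw_K+\eta\beta(K^2u)\chi(K^2u)\chi(|y|).
\]
They tend to zero in the required norms, because $\eta$ decays faster than any power of $K$. They agree with the data of $cw_K+\psi$ on the base of $\mathcal K$. By uniqueness in backward light cones, a global smooth solution would equal $cw_K+\psi$ in the bounded set $\mathcal K$, which is impossible. This proves part (a).

\subsection{The quasilinear example}

Let $e(x_2)=(\cos x_2,\sin x_2)$ and $S=e\otimes e'+e'\otimes e$. The matrix $S$ is symmetric, has eigenvalues $\pm1$, and satisfies $Se'=e$. Introduce the null form
\[
\mathcal Q(h_1,h_2)=\partial_uh_1\,\partial_2h_2-\partial_2h_1\,\partial_uh_2 .
\]
Our system has the five unknowns $w$, $\tilde w$, $\psi=(\psi^1,\psi^2)$ and $\zeta$:
\begin{equation}\label{eq:system}
\begin{gathered}
\Box w=\Box\tilde w=0,\qquad\Box\psi=S\big(f_1\mathcal Q(w,\psi_u)+f_2\mathcal Q(\tilde w,\psi_u)\big),\\
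\Box\zeta=m(d\zeta,d\zeta)-4\mathcal Q(\psi^1,\psi^2).
\end{gathered}
\end{equation}
It is admissible whenever $f_1$ and $f_2$ are bounded with all their derivatives.

\subsubsection{The background and the coefficients}

Let $R$ be large, $L=\log R$, and
\[
\Omega_R=\{|u|\le2,\ |y|\le7R,\ R^{18}\le v\le R^{19}\}.
\]
With $h(s)=s\chi(s/3)$, the free wave $w^0=(h(t-|x|)-h(t+|x|))/|x|$ has data $(-2\chi(|x|/3),0)$. Put
\[
w=L^{-2/3}\int_{1\le|y'|\le R}w^0(t,x_1,y-y')\,\frac{dy'}{|y'|^2}.
\]
Its data and all their derivatives are $O(L^{-2/3}\langle y\rangle^{-2})$, with support in $|x_1|\le6$, $|y|\le R+6$. Hence $\|w\|_{N,1}\lesssim L^{-1/6}$.

On $\Omega_R$, the distance $r'=|(x_1,y-y')|$ satisfies $|t-r'|\le3$, so $w^0(t,x_1,y-y')=t/r'-1$. There, the derivatives of $t/r'$ of order $j$ are $O(v^{-j})$, and
\[
\partial_u(t/r')=(2+o(1))v^{-1},\qquad\partial_2(t/r')=O(Rv^{-2}).
\]
It follows that $L^{-1/3}v\,w_u=4\pi+o(1)$ on $\Omega_R$, with derivatives bounded uniformly in $R$. Also, $\partial_2w$ and all its derivatives are $O(L^{1/3}R^{-35})$ on $\Omega_R$.

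Let $\tilde w$ be the free wave with the Cauchy data of $R^{-32}x_2\chi(u/2)\chi(|y|/R^{10})$ at $t=0$. Then $\|\tilde w\|_{N,1}\lesssim R^{-2}$. The function $x_2\chi(u/2)$ solves the wave equation. A point of $\{t=0,\ |u'|\le4\}$ can influence $\Omega_R$ only if $|y-y'|^2\le6(R^{19}+4)$, so the cutoff in $y$ is not felt there. Thus $\tilde w=R^{-32}x_2$ on $\Omega_R$.

Choose $0\le\chi_0\in C_c^\infty((18,19))$ with integral one, and put $y_R=(5R,0)$. Define
\[
a(v)=\frac{L^{1/3}}{v}\chi_0\Big(\frac{\log v}{L}\Big),\qquad s(v)=\int_{-\infty}^va,\qquad\Xi=\chi(u)\chi\Big(\frac{|y-y_R|}{R}\Big),
\]
with $a=0$ for $v\le0$. Note that $s(v)=L^{4/3}$ for $v\ge R^{19}$. By the bounds above, the functions
\[
f_1^R=-4a\Xi/w_u,\qquad f_2^R=-R^{32}f_1^R\,\partial_2w
\]
are supported in $\Omega_R$ and bounded in each $C^j$, uniformly in $R$. They are chosen so that, for any $\psi$,
\begin{equation}\label{eq:cancel}
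f_1^R\mathcal Q(w,\psi_u)+f_2^R\mathcal Q(\tilde w,\psi_u)=-4a\Xi\,\partial_u\partial_2\psi .
\end{equation}
Take $R_1$ large and $R_{j+1}=R_j^{30}$, and set $f_i=\sum_jf_i^{R_j}$. The summands have disjoint supports, so this fixes one admissible system. From now on $R=R_j$ with $j$ large, and $w,\tilde w$ are the corresponding waves.

\subsubsection{The pulse}

Let $\mathcal I$ denote integration from $0$, and define
\[
h_0(p,q)=\sum_{j\ge0}\frac{(-q/4)^j}{j!}\,\mathcal I^j\beta(p).
\]
This function solves $4\partial_p\partial_qh_0+h_0=0$ and vanishes for $p\le0$. On $[0,1]$ we have $0\le\mathcal I^j\beta\le\beta$ and $0\le\mathcal I^j\beta'\le\beta'$. Since $2-e^{1/4}>1/2$,
\begin{equation}\label{eq:positive}
h_0\ge\beta/2,\qquad\partial_ph_0\ge\beta'/2\qquad(0\le p\le1,\ |q|\le1).
\end{equation}
Put $\lambda=R^{20}$ and
\[
H(u,v)=e^{s(v)-L^{4/3}/2}\,h_0(\lambda u,v/\lambda),\qquad\psi^*=H\,e(x_2).
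\]
Then $4H_{uv}+H=4aH_u$, and so $\Box\psi^*=-4aS\,\partial_u\partial_2\psi^*$.

We give $\psi$ the Cauchy data of $\psi^*\chi(\lambda u)\chi(|y-y_R|/R)$, and we give $\zeta$ zero data. The weighted norm of the data of $\psi$ is $O(R^{C_N}e^{-L^{4/3}/2})$. Thus the data of all five unknowns tend to zero as required.

Suppose that the solution is global, and let $t_*=(\lambda+\lambda^{-1})/2$. We claim that for $t\le t_*$,
\begin{equation}\label{eq:reduced}
\Box\psi+4a\Xi S\,\partial_u\partial_2\psi=0 .
\end{equation}
To see this, consider the solution of \eqref{eq:reduced} with the given data. It starts in $|x|\ge3R$ and is a free wave for $t\le R$. It therefore vanishes near the earlier sets $\Omega_{R_i}$, which lie in $\{t+|x|\le R\}$. The later sets lie in $t>t_*$. By \eqref{eq:cancel}, it solves the equation for $\psi$ in \eqref{eq:system}. That equation is linear, symmetric and hyperbolic, because $\partial w$ and $\partial\tilde w$ are small. Uniqueness proves the claim.

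Next we show that $\psi=\psi^*$ in the region
\[
\mathcal R=\{0\le t\le t_*,\ u\le\lambda^{-1},\ \tau\le R\},\qquad\tau=|y-y_R|+\lambda u+v/\lambda+s(v).
\]
On $\mathcal R\cap\{u\ge0\}$ we have $|y-y_R|\le R$, hence $\Xi=1$. On $u\le0$ we have $\psi^*=0$. So $\psi-\psi^*$ solves \eqref{eq:reduced} in $\mathcal R$, with zero data and bounded support there. The principal symbol of \eqref{eq:reduced} has the eigenvalues
\[
-4\xi_u\xi_v+|\xi_y|^2\pm4a\Xi\,\xi_u\xi_2 .
\]
Both are Lorentzian forms close to the Minkowski one. For both, $du$ is null, and the value on $d\tau$ is at most $-3$. The covectors $du$ and $d\tau$ have the same time orientation as $dt$. Diagonalizing $S$ at each point, we see that the current \eqref{eq:J} for \eqref{eq:reduced} has nonnegative outward flux through the lateral boundary of $\mathcal R$. The energy estimate gives $\psi=\psi^*$ in $\mathcal R$.

\subsubsection{Blow-up}

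Let $\mathcal K$ be the part in $t\ge0$ of the closed backward light cone of $(u,v,y)=(\lambda^{-1},\lambda,y_R)$. In $\mathcal K$,
\[
|y-y_R|\le\sqrt{(1-\lambda u)(1-v/\lambda)}\le2-\lambda u-v/\lambda .
\]
Hence $\tau\le2+L^{4/3}\le R$, and $\mathcal K\subset\mathcal R$. In particular, $\mathcal Q(\psi^1,\psi^2)=HH_u$ in $\mathcal K$.

We use Nirenberg's substitution $z=e^{-\zeta}>0$ (see \cite{Kl80}). It gives $\Box z=4HH_uz$ in $\mathcal K$, with data $(1,0)$. By uniqueness, $z$ does not depend on $y$ there. On the triangle $\{u\le\lambda^{-1},\ v\le\lambda,\ t\ge0\}$ we therefore have, by \eqref{eq:positive},
\[
z_{uv}=-HH_uz\le0 .
\]
Integrating from $t=0$ gives $z_u,z_v\le0$. Thus $\zeta_u,\zeta_v\ge0$, and $\zeta_{uv}=\zeta_u\zeta_v+HH_u\ge HH_u$.

Pass to the variables $p=\lambda u$ and $q=v/\lambda$. On $[1/3,1]^2$ we have $s(v)=L^{4/3}$, so \eqref{eq:positive} gives $\zeta_{pq}\gtrsim e^{L^{4/3}}$. For large $R$, it follows that $\zeta_p,\zeta_q\ge3$ on $[2/3,1]^2$. Since $z_{pq}\le0$,
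\[
z(1,1)\le z(1,\tfrac23)+z(\tfrac23,1)-z(\tfrac23,\tfrac23)\le(2e^{-1}-1)\,z(\tfrac23,\tfrac23)<0 .
\]
This contradicts $z>0$ and proves part (b). \qed

\end{document}
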